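\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\ee}{\epsilon}
\newcommand{\Na}{\nabla}
\newcommand{\pbp}{\sqrt{-1}\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cS}{\mathcal S}

\title{A short proof of the K\"ahler non-collapsing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Li--Zheng's compactness theorem for K\"ahler metrics with $L^p$-bounded scalar curvature, $p>n$. One Moser iteration bounds the potential and bounds the metric from both sides. Two integrations by parts then replace the nonlinear regularity theory. We obtain a $W^{2,p}$ bound on the metrics for every $p>n$, and hence $C^{1,\alpha}$-compactness for $p>2n$. An example shows that for $n<p\le 2n$ the topology in the original statement has to be weakened to $C^\alpha$.
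\end{abstract}

\maketitle

\section{Introduction}

Calabi \cite{Cal82} proposed to look for canonical metrics in a K\"ahler class by minimizing the $L^2$-norm of the scalar curvature. To carry this out, along the Calabi flow or otherwise, one needs criteria under which a sequence of K\"ahler forms subconverges without being pulled back by diffeomorphisms. In this paper we give an elementary proof of one such criterion, due to Li and Zheng \cite[Theorem 1.1]{LZ}.

\subsection{K\"ahler non-collapsing}

K\"ahler forms in a fixed class may degenerate pointwise even when the Riemannian geometry stays bounded. Chen \cite{Chen09} called this \emph{K\"ahler collapsing} and asked which conditions exclude it. Chen--He \cite{CH08} obtained compactness from bounds on the potential and on the Ricci curvature, and Chen--Darvas--He \cite{CDH} later replaced the first bound by a bound on Aubin's functional $I$. The theorem of Li--Zheng requires no upper bound on the Ricci curvature. We prove it in the following form; the notation is explained in Section \ref{sec:energy}.

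\begin{theo}\label{main}
Let $(M,\om)$ be a compact K\"ahler manifold of complex dimension $n$, and assume that the $K$-energy $\nu$ is $I$-proper in $[\om]$. Given $n<p<\infty$ and $A>0$, let $\cS$ consist of the K\"ahler metrics $\om_\vp=\om+\pbp\vp$, normalized by $\sup_M\vp=0$, such that
\[
\nu(\vp)\le A,\qquad \|S(\om_\vp)\|_{L^p(\om_\vp)}\le A,\qquad
\Ric(\om_\vp)\ge-A\om_\vp,\qquad C_S(\om_\vp)\le A .
\]
Then there is a constant $C$ such that every $\om_\vp\in\cS$ satisfies
\begin{equation}\label{eq:main}
C^{-1}\om\le\om_\vp\le C\om,\qquad \|\vp\|_{W^{4,p}(\om)}\le C .
\end{equation}
In particular there is no K\"ahler collapsing, and every sequence in $\cS$ has a subsequence converging to a K\"ahler metric in $[\om]$
\begin{itemize}
\item in $C^{1,\alpha}$ for all $0<\alpha<1-2n/p$, if $p>2n$;
\item in $C^{\alpha}$ for all $0<\alpha<2-2n/p$, if $n<p\le2n$.
\end{itemize}
\end{theo}

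The statement in arXiv:1309.4304 asserts $C^{1,\alpha}$-compactness of the metrics for every $p>n$. Its proof ends with the embedding $W^{2,p}\subset C^{1,\alpha}$, which in real dimension $2n$ requires $p>2n$. In the remaining range the assertion is false, so the distinction between the two cases above cannot be avoided.

\begin{prop}\label{example}
In every dimension $n$ there is a flat torus $(M,\om)$, with $I$-proper $K$-energy, and a sequence of metrics in $[\om]$ which satisfies the four bounds of Theorem \ref{main} uniformly for all $n<p\le2n$ but has no subsequence converging in $C^1$.
\end{prop}

\subsection{The method}

The proof in \cite{LZ} estimates the potential, the volume ratio and the metric one after another, using a uniform Poincar\'e inequality, De Giorgi's method and the Chern--Lu inequality. It then invokes Ko\l odziej's H\"older estimate, the weak Harnack inequality and Wang's $C^{2,\alpha}$ estimate \cite{Wang} for the complex Monge--Amp\`ere equation. A second route is now available. Building on Chen--Cheng \cite{CC}, Li--Zhang--Zheng \cite{LZZ} proved metric equivalence and a $C^{2,\beta}$ bound on $\vp$ from bounds on the entropy and on $\|S\|_{L^p}$ alone, for $p>n\geq 2$. Their result needs fewer hypotheses, and we do not reprove it. Its proof is much longer: it uses the Chen--Cheng bounds on $\vp$ and on the volume ratio $F$, the Sobolev inequality of Guo--Phong--Song--Sturm, and successive estimates of $\Delta_\om\vp$ in $L^q$, of $\Na F$, of $\Na\vp$ and of $\Delta_\om\vp$ in $L^\infty$.

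Our proof has two steps, and in both the curvature enters only through $\|\Ric\|_{L^p}$. First, for a suitable constant $B$ the function
\[
u=1+\log\big(\tr_\om\om_\vp+\tr_{\om_\vp}\om\big)-B\vp
\]
satisfies $\Delta_{\om_\vp} u\ge-|\Ric|-nB$, and its integral is controlled by $\nu$ and $I$. Hence $u$ is bounded. Since all three terms are nonnegative, this bounds $\vp$, $\om_\vp$ and $\om_\vp^{-1}$ at once. Second, the difference $T$ of the two Levi-Civita connections satisfies $\|T\|_{L^{2p}}^2\le C(1+\|\Ric\|_{L^p})$. As $2p>2n$, the metric is then H\"older continuous, and linear theory applies. Apart from the explicit formula for the $K$-energy, we quote only Green's formula for the fixed metric $\om$, the Sobolev embeddings and the linear $W^{2,p}$ estimate.

The ingredients are classical. The inequality for $u$ combines those of Aubin--Yau \cite{Aubin,Yau} and Chern--Lu \cite{Lu}. The symmetric sum of traces is Donaldson's measure of distance between Hermitian metrics on a bundle \cite{Don}; see also Simpson \cite{Sim} for the logarithmic inequality. The identity for $\Delta|T|^2$ goes back to Calabi \cite{Cal58} and Yau \cite{Yau}, and we use the formulation of Phong--Sesum--Sturm \cite{PSS}. Integrating by parts to remove a derivative from the data is a device used in \cite{CH12,CC}, and our second integration by parts is of the kind found in Hamilton's interpolation inequalities \cite{Ham}. The contribution here is to combine these so that no separate estimate of the potential or of the volume ratio, and no regularity theorem for the Monge--Amp\`ere equation, is needed.

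\subsection{The organization}

Section \ref{sec:proof} contains the proof of Theorem \ref{main}. In Section \ref{sec:example}, which is independent of that proof, we construct the metrics of Proposition \ref{example}.

\section{The compactness theorem}\label{sec:proof}

\subsection{Energy functionals}\label{sec:energy}

We take $M$ connected and put
\[
V=\int_M\om^n,\qquad d\mu=V^{-1}\om^n,\qquad d\mu_\vp=V^{-1}\om_\vp^n=e^F d\mu .
\]
The metric tensors of $\om_\vp$ and $\om$ are $g$ and $\hat g$. Unless otherwise indicated, norms, covariant derivatives, curvatures and the Laplacian $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$ refer to $g$, and integrals and the $L^q$-norms $\|\cdot\|_q$ refer to $d\mu_\vp$. The scalar curvature is $S=g^{i\bar j}R_{i\bar j}$, and $\underline S$ is its average, which depends only on $[\om]$.

The Sobolev constant $C_S(\om_\vp)$ is the best constant in
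\begin{equation}\label{eq:sob}
\|w\|_{2\kappa}^2\le C_S\big(\|\Na w\|_2^2+\|w\|_2^2\big),\qquad \kappa=\frac n{n-1}.
\end{equation}
When $n=1$ we fix instead any finite $\kappa>p/(p-1)$. (In that case \eqref{eq:sob} follows from any of the usual $W^{1,q}$ Sobolev inequalities, $1\le q<2$, applied to a power of $|w|$.) In all dimensions, therefore, $\kappa>p':=p/(p-1)$.

Aubin's functional is $I(\vp)=\int\vp\,(d\mu-d\mu_\vp)$. The $K$-energy is given by the formula of Chen \cite{Chen00} and Tian \cite{Tian00},
\begin{equation}\label{eq:K}
\begin{split}
\nu(\vp)=\int F\,d\mu_\vp
&+\frac{\underline S}{(n+1)V}\sum_{j=0}^n\int_M\vp\,\om_\vp^j\wedge\om^{n-j}\\
&-\frac1V\sum_{j=0}^{n-1}\int_M\vp\,\Ric(\om)\wedge\om_\vp^j\wedge\om^{n-1-j}.
\end{split}
\end{equation}
It is \emph{$I$-proper} if $\nu\ge\Psi(I)$ for a nonnegative nondecreasing function $\Psi$ tending to infinity. Throughout this section $\om_\vp\in\cS$, and $C$ denotes constants depending only on $(M,\om)$, $p$, $\kappa$, $A$ and $\Psi$.

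\begin{lem}\label{lem:energy}
With $F_+=\max(F,0)$, we have $\|\Ric\|_p+\|\vp\|_1+\|F_+\|_1\le C$.
\end{lem}

\begin{proof}
The eigenvalues of $\Ric+A\om_\vp$ are nonnegative and have sum $S+nA$. So $|\Ric|\le S+2nA$, which gives the first bound.

Let $a_j=V^{-1}\int_M(-\vp)\,\om_\vp^j\wedge\om^{n-j}\geq 0$. By Stokes' theorem,
\[
a_{j+1}-a_j=V^{-1}\int_M\sqrt{-1}\partial\vp\wedge\bar\partial\vp\wedge\om_\vp^j\wedge\om^{n-1-j}\ge0 .
\]
Since $\sup\vp=0$ and $\Delta_\om\vp>-n$, Green's formula for $\om$ gives $a_0\le C$. Properness gives $I(\vp)\le C$. Hence $a_j\le a_n=a_0+I(\vp)\le C$ for all $j$, and $a_n=\|\vp\|_1$.

As $-C\om\le\Ric(\om)\le C\om$, both sums in \eqref{eq:K} are bounded in absolute value by $Ca_n$. Thus $\int F\,d\mu_\vp\le C$. Finally $Fe^F\ge-1/e$, so $\|F_+\|_1\le\int F\,d\mu_\vp+1/e$.
\end{proof}

\subsection{Linear estimate}

We include the standard Moser iteration in the form we need, which involves no Poincar\'e inequality.

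\begin{lem}\label{lem:moser}
If $u\ge1$ is smooth and $\Delta u\ge-f$, where $f\ge0$ and $\|f\|_p\le C$, then $\sup u\le C\|u\|_1$.
\end{lem}

\begin{proof}
For $q\ge2$, multiply by $u^{q-1}$ and integrate:
\[
\int|\Na u^{q/2}|^2\le\frac{q^2}{4(q-1)}\int fu^{q-1}\le q\,\|f\|_p\|u\|_{qp'}^q .
\]
By \eqref{eq:sob}, $\|u\|_{q\kappa}\le(Cq)^{1/q}\|u\|_{qp'}$. We apply this with $q=2(\kappa/p')^k$ for $k=0,1,2,\dots$. Since $\kappa>p'$, the product of the constants converges, and
\[
\sup u\le C\|u\|_{2p'}\le C(\sup u)^{1-\frac1{2p'}}\|u\|_1^{\frac1{2p'}} .\qedhere
\]
\end{proof}

\subsection{Zero and second order estimates}

\begin{prop}\label{prop:metric}
We have $|\vp|\le C$ and $C^{-1}\om\le\om_\vp\le C\om$.
\end{prop}

\begin{proof}
Let $E_0$ and $E_1$ be the bundle $T^{1,0}M$ with the metrics $\hat g$ and $g$ respectively. The pair $s=(\mathrm{id},\mathrm{id})$ is a holomorphic section of $E=\Hom(E_0,E_1)\oplus\Hom(E_1,E_0)$, and
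\[
\sigma:=|s|^2=\tr_\om\om_\vp+\tr_{\om_\vp}\om\ge2n .
\]
Let $K$, $K_0$, $K_1$ be the traces, with respect to $\om_\vp$, of the Chern curvatures of $E$, $E_0$, $E_1$. We write $\|\cdot\|$ for the pointwise operator norm on each bundle. The Bochner formula $\Delta\sigma=|\Na s|^2-\langle Ks,s\rangle$ and the inequality $|\partial\sigma|^2\le\sigma|\Na s|^2$ give $\Delta\log\sigma\ge-\|K\|$.

Now $K$ acts by $(a,b)\mapsto(K_1a-aK_0,\;K_0b-bK_1)$, so $\|K\|\le\|K_0\|+\|K_1\|$. Here $K_1$ is the Ricci endomorphism of $g$. Also $\|K_0\|\le B\tr_{\om_\vp}\om$, where $B\ge1$ depends only on the curvature of $\om$. Therefore
\[
\Delta\log\sigma\ge-|\Ric|-B\tr_{\om_\vp}\om .
\]
Since $\Delta\vp=n-\tr_{\om_\vp}\om$, the function $u=1+\log\sigma-B\vp\ge1$ satisfies
\begin{equation}\label{eq:u}
\Delta u\ge-|\Ric|-nB .
\end{equation}

To estimate $\|u\|_1$, we use $\log x\le x$ to write
\[
\log\sigma\le F_++e^{-F_+}\sigma\le F_++e^{-F}\tr_\om\om_\vp+\tr_{\om_\vp}\om .
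\]
Each of the last two terms has integral $n$, because $[\om_\vp]=[\om]$. So $\|u\|_1\le C$ by Lemma \ref{lem:energy}. By \eqref{eq:u} and Lemmas \ref{lem:energy} and \ref{lem:moser}, $u\le C$. The nonnegative functions $\log\sigma$ and $-\vp$ are therefore both bounded.
\end{proof}

\subsection{Third order estimate}

Let $T_{ij}^k=\Gamma_{ij}^k-\hat\Gamma_{ij}^k$ be the difference of the Christoffel symbols of $g$ and $\hat g$. The next estimate uses only the equivalence of the two metrics.

\begin{prop}\label{prop:third}
If $p\ge2$, then $\int|T|^{2p}\le C\int(1+|\Ric|)^p$.
\end{prop}

\begin{proof}
Put $v=1+|T|^2$ and $\rho=1+|\Ric|$. Let $D=\Na+\bar\Na$ be the full covariant derivative, split into its $(1,0)$ and $(0,1)$ parts. For an endomorphism $P=(P_j{}^k)$, the tensor $\Na P=(\Na_iP_j{}^k)$ has the same type as $T$. Since $|Dv|\le2|T||DT|$, we have $|D(v^mT)|\le Cv^m|DT|$ for $0\le m\le p$. Integration by parts thus gives
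\begin{equation}\label{eq:parts}
\Big|\int\langle\Na P,v^mT\rangle\Big|\le C\int|P|\,v^m|DT| .
\end{equation}
We apply this twice.

\emph{First take $P=\Ric$.} With the convention $R_{i\bar bj}{}^k=-\partial_{\bar b}\Gamma_{ij}^k$, we have $\Na_{\bar b}T_{ij}^k=\hat R_{i\bar bj}{}^k-R_{i\bar bj}{}^k$. The second Bianchi identity, together with $\Na\hat R=\hat\Na\hat R+T*\hat R$, yields
\[
g^{a\bar b}\Na_a\Na_{\bar b}T_{ij}^k=-\Na_iR_j{}^k+O(1+|T|).
\]
Interchanging $\Na_a$ and $\Na_{\bar b}$ in this trace changes it by $\Ric*\,T$. Hence
\[
\Delta v\ge|DT|^2-2\operatorname{Re}\langle\Na\Ric,T\rangle-C\rho v .
\]
Multiply by $v^{p-2}$ and integrate. The left side becomes $-(p-2)\int v^{p-3}|\Na v|^2\le0$, so by \eqref{eq:parts}
\[
\int v^{p-2}|DT|^2\le C\int\rho\,v^{p-2}|DT|+C\int\rho\,v^{p-1}.
\]
Absorbing the first term on the right, we get
\begin{equation}\label{eq:DT}
\int v^{p-2}|DT|^2\le C\int\big(\rho^2v^{p-2}+\rho\,v^{p-1}\big).
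\end{equation}

\emph{Next take $P_j{}^k=g^{k\bar l}\hat g_{j\bar l}$.} By Proposition \ref{prop:metric}, the eigenvalues of this self-adjoint endomorphism lie in $[C^{-1},C]$. From $\Na_i\hat g_{j\bar l}=-T_{ij}^a\hat g_{a\bar l}$ we get $\Na_iP_j{}^k=-P_a{}^kT_{ij}^a$, and so $|T|^2\le-C\langle\Na P,T\rangle$. By \eqref{eq:parts} with $m=p-1$,
\[
\int v^p-\int v^{p-1}=\int v^{p-1}|T|^2\le C\int v^{p-1}|DT|\le\frac12\int v^p+C\int v^{p-2}|DT|^2 .
\]
Combining this with \eqref{eq:DT} and Young's inequality, we conclude that
\[
\int v^p\le C\int\big(\rho^2v^{p-2}+\rho\,v^{p-1}\big)\le\frac12\int v^p+C\int\rho^p .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We use the interior $L^p$ estimate \cite[Theorem 9.11]{GT}: if $L=a^{ij}\partial_i\partial_j$ is uniformly elliptic with continuous coefficients on a ball $U$, if $U'\Subset U$ and if $1<p<\infty$, then
\begin{equation}\label{eq:CZ}
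\|w\|_{W^{2,p}(U')}\le C'\big(\|Lw\|_{L^p(U)}+\|w\|_{L^p(U)}\big).
\end{equation}
The constant $C'$ depends only on $p$, the domains, the ellipticity constants and the modulus of continuity of the $a^{ij}$.

The first assertion of \eqref{eq:main} is Proposition \ref{prop:metric}. Fix finitely many coordinate balls, each relatively compact in a chart, such that smaller concentric balls still cover $M$. We claim that the coefficients $g_{k\bar l}$ are bounded in $W^{1,2p}$ on each ball. If $n\ge2$, then $p>2$, and the claim follows from Proposition \ref{prop:third} and Lemma \ref{lem:energy}, since $\partial_ig_{j\bar l}=(T_{ij}^k+\hat\Gamma_{ij}^k)g_{k\bar l}$. If $n=1$, then $g=e^F\hat g$ with $F$ bounded, and $\Delta_\om F=S(\om)-e^FS$ is bounded in $L^p$. In this case \eqref{eq:CZ} bounds $F$ in $W^{2,p}\subset W^{1,2p}$, and the claim follows again.

As $2p>2n$, Morrey's embedding bounds $g$ in $C^{1-n/p}$. The coordinate expression of the Ricci tensor is
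\[
g^{i\bar j}\partial_i\partial_{\bar j}\,g_{k\bar l}=-R_{k\bar l}+g^{i\bar j}g^{a\bar b}\,\partial_ig_{k\bar b}\,\partial_{\bar j}g_{a\bar l}.
\]
The operator on the left is real and uniformly elliptic, with uniformly H\"older coefficients, and the right side is bounded in $L^p$. By \eqref{eq:CZ}, $g$ is bounded in $W^{2,p}$.

Since $|\vp|\le C$ and $\Delta_\om\vp=\tr_\om\om_\vp-n$, applying \eqref{eq:CZ} to $\vp$ and its derivatives gives $\|\vp\|_{W^{4,p}(\om)}\le C$. This proves \eqref{eq:main}. Finally, $W^{4,p}$ embeds compactly into $C^{3,\alpha}$ in the first case of the theorem and into $C^{2,\alpha}$ in the second, for the stated values of $\alpha$. Every limit form is at least $C^{-1}\om$, and so is a K\"ahler metric in $[\om]$. \qed

\section{The range of the exponent}\label{sec:example}

\begin{proof}[Proof of Proposition \ref{example}]
Let $M=\mathbb C^n/3(\mathbb Z+\sqrt{-1}\mathbb Z)^n$, with $\om=\pbp|z|^2$. The closed unit ball embeds in $M$. By \eqref{eq:K} and Jensen's inequality, $\nu(\vp)=\int F\,d\mu_\vp\ge0$. By Tian \cite{Tian87}, there are $\delta,C>0$ such that $\int e^{-\delta\vp}d\mu\le C$ for all K\"ahler potentials with $\sup\vp=0$. Jensen's inequality then gives $\int(-\delta\vp-F)\,d\mu_\vp\le\log C$. Thus $\nu\ge\max(0,\delta I-\log C)$, and $\nu$ is $I$-proper.

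For small $\ee>0$ and $0\le s\le1$, let $f_\ee(s)=(\ee^2+s)^{-\ee}$, and define a smooth function $Q_\ee$ by
\[
Q_\ee(0)=0,\qquad Q_\ee'(s)^n=n\int_0^1t^{n-1}f_\ee(st)\,dt,\qquad Q_\ee'>0 .
\]
Then $(sQ_\ee')^n=n\int_0^st^{n-1}f_\ee(t)\,dt$, and so $(Q_\ee')^{n-1}(sQ_\ee')'=f_\ee$. As $\ee\to0$, we have $f_\ee\to1$ uniformly on $[0,1]$ and smoothly on $[\frac14,1]$. Hence $Q_\ee'$ and $(sQ_\ee')'$ tend to $1$ uniformly on $[0,1]$, and $Q_\ee\to s$ smoothly on $[\frac14,1]$. With $s=|z|^2$, the eigenvalues of $\pbp Q_\ee(|z|^2)$ are $Q_\ee'$, with multiplicity $n-1$, and $(sQ_\ee')'$.

Choose a cutoff function $\chi$ supported in $\{|z|<1\}$ and equal to $1$ on $U=\{|z|<\frac12\}$, and set
\[
\om_\ee=\om+\pbp\big(\chi\cdot(Q_\ee(|z|^2)-|z|^2)\big).
\]
Then $\om_\ee\to\om$ uniformly on $M$ and smoothly on $M\setminus U$. For small $\ee$ the $\om_\ee$ are therefore K\"ahler metrics with bounded $K$-energy, bounded Sobolev constant, and bounded curvature outside $U$. On $U$ the log volume ratio is $F_\ee=-\ee\log(\ee^2+|z|^2)$, so
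\[
0\le\Ric(\om_\ee)=\ee\,\pbp\log(\ee^2+|z|^2)\le\frac{\ee}{\ee^2+|z|^2}\,\om .
\]
Thus the Ricci curvature is bounded below. Substituting $z=\ee w$, we also find
\[
\int_U|S(\om_\ee)|^{2n}\om_\ee^n\le C\int_{\mathbb C^n}\frac{dV(w)}{(1+|w|^2)^{2n}}<\infty .
\]
So the four bounds hold uniformly for all $n<p\le2n$.

If a sequence $\om_{\ee_k}$ with $\ee_k\to0$ converged in $C^1$, its limit would be $\om$, and $dF_{\ee_k}$ would tend to $0$ uniformly. But the radial derivative of $F_\ee$ equals $-1$ on the sphere $|z|=\ee$. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aubin} T. Aubin, \emph{\'Equations du type Monge--Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Sci. Math. 102 (1978), 63--95.

\bibitem{Cal58} E. Calabi, \emph{Improper affine hyperspheres of convex type and a generalization of a theorem by K. J\"orgens}, Michigan Math. J. 5 (1958), 105--126.

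\bibitem{Cal82} E. Calabi, \emph{Extremal K\"ahler metrics}, in Seminar on Differential Geometry, Ann. of Math. Stud. 102, Princeton, 1982, 259--290.

\bibitem{Chen00} X. X. Chen, \emph{On the lower bound of the Mabuchi energy and its application}, Internat. Math. Res. Notices (2000), 607--623.

\bibitem{Chen09} X. X. Chen, \emph{Space of K\"ahler metrics III. On the lower bound of the Calabi energy and geodesic distance}, Invent. Math. 175 (2009), 453--503.

\bibitem{CC} X. X. Chen and J. Cheng, \emph{On the constant scalar curvature K\"ahler metrics (I). A priori estimates}, J. Amer. Math. Soc. 34 (2021), 909--936.

\bibitem{CDH} X. X. Chen, T. Darvas and W. He, \emph{Compactness of K\"ahler metrics with bounds on Ricci curvature and $\mathcal I$ functional}, arXiv:1712.05095.

\bibitem{CH08} X. X. Chen and W. He, \emph{On the Calabi flow}, Amer. J. Math. 130 (2008), 539--570.

\bibitem{CH12} X. X. Chen and W. He, \emph{The complex Monge--Amp\`ere equation on compact K\"ahler manifolds}, Math. Ann. 354 (2012), 1583--1600.

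\bibitem{Don} S. K. Donaldson, \emph{Anti self-dual Yang--Mills connections over complex algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. 50 (1985), 1--26.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{Ham} R. S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. 17 (1982), 255--306.

\bibitem{LZZ} H. Li, L. Zhang and K. Zheng, \emph{Calabi flow with bounded $L^p$ scalar curvature}, arXiv:2312.05816.

\bibitem{LZ} H. Li and K. Zheng, \emph{K\"ahler non-collapsing, eigenvalues and the Calabi flow}, arXiv:1309.4304.

\bibitem{Lu} Y.-C. Lu, \emph{Holomorphic mappings of complex manifolds}, J. Differential Geom. 2 (1968), 299--312.

\bibitem{PSS} D. H. Phong, N. Sesum and J. Sturm, \emph{Multiplier ideal sheaves and the K\"ahler--Ricci flow}, Comm. Anal. Geom. 15 (2007), 613--632.

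\bibitem{Sim} C. T. Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1 (1988), 867--918.

\bibitem{Tian87} G. Tian, \emph{On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$}, Invent. Math. 89 (1987), 225--246.

\bibitem{Tian00} G. Tian, \emph{Canonical metrics in K\"ahler geometry}, Birkh\"auser, 2000.

\bibitem{Wang} Y. Wang, \emph{On the $C^{2,\alpha}$ regularity of the complex Monge--Amp\`ere equations}, Math. Res. Lett. 19 (2012), 939--946.

\bibitem{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation. I}, Comm. Pure Appl. Math. 31 (1978), 339--411.

\end{thebibliography}

\end{document}
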